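\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\bF}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\sloppy

\title[Matroids with a Projective Plane Minor]{Unique Representability of Matroids with a Projective Plane Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that a $3$-connected $GF(q)$-representable matroid with a $PG(2,q)$-minor is uniquely representable over $GF(q)$, as conjectured by Geelen, Gerards and Whittle. It is deduced that no excluded minor for $GF(q)$-representability has a $PG(4,q)$-minor.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is the next theorem.

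\begin{theorem}
\label{unique}
Let $q$ be a prime power. Then every $3$-connected $GF(q)$-representable matroid with a $PG(2,q)$-minor is uniquely representable over $GF(q)$.
\end{theorem}

Geelen, Gerards and Whittle \cite{ggw06} obtained this conclusion for matroids with a $PG(q,q)$-minor, and they conjectured that a plane is enough. We derive Theorem~\ref{unique} from Theorem~\ref{anyfield}, which applies to representations over an arbitrary field.

The main theorem of \cite{ggw06} says that no excluded minor for $GF(q)$-representability has a $PG(k,q)$-minor, for some $k$ that grows with $q$. Using Theorem~\ref{unique} we remove the dependence on $q$.

\begin{theorem}
\label{excluded}
Let $q$ be a prime power. Then no excluded minor for the class of $GF(q)$-representable matroids has a $PG(4,q)$-minor.
\end{theorem}

Apart from standard facts, for which we refer to Oxley \cite{oxley}, the proofs rely on two results from other papers. One is Whittle's Stabilizer Theorem \cite{whittle}. The other, needed only for Theorem~\ref{excluded}, is a theorem of Baker, Lorscheid and Zhang \cite{blz} that assembles a representation of a matroid from representations of its small minors.

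We turn to the background. Two matrices that represent a matroid over a field are {\em projectively equivalent} if they differ only by row operations, zero rows and scaling of columns. A matroid is {\em uniquely representable} over the field if any two of its representations become projectively equivalent once a suitable field automorphism is applied to one of them. Uniqueness is automatic over $GF(2)$ and $GF(3)$, and Kahn \cite{kahn} established it for $3$-connected matroids over $GF(4)$. Thus Theorem~\ref{unique} was known for $q\le 4$.

Over larger fields, connectivity alone does not give uniqueness. Oxley, Vertigan and Whittle \cite{ovw} found $3$-connected matroids with arbitrarily many representations over each field with more than five elements. For $4$-connected matroids the number is bounded over each prime field \cite{gewh1}, but it is unbounded over each non-prime field of order at least nine \cite{ggw10}. It is therefore natural to ask for a minor that forces uniqueness, and $PG(2,q)$ is the smallest projective geometry that can do so for all $q$.

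The closest work since \cite{ggw06} is that of Geelen and Kapadia \cite{geka}, which concerns planes that occur as {\em restrictions}. They show that a representation of a modular plane in a vertically $4$-connected matroid extends uniquely to the whole matroid, and that no excluded minor for $GF(q)$ has a $PG(2,q)$-restriction. A plane that appears only after contraction need not give a modular flat, so their results do not cover ours. Rota's Conjecture, of which a proof was announced in \cite{ggw14}, bounds the projective geometries in excluded minors for each $q$ separately, but it gives no bound that is independent of $q$.

We take the language of freedom from the paper of Geelen and Whittle \cite{gewh2} on certifying non-representability. They build representations one element at a time. The positions open to a new element are limited by its {\em freedom}, and freedom is in turn limited by the absence of long lines. For their purpose any bound in terms of $q$ will do. For uniqueness we need the bound to be one, and we obtain this for an element that coextends a projective plane. The reason is that, when long lines are excluded, the points of the coextension are crowded into few planes, and these planes overlap too much for the new element to have an independent copy.

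\section{Weaker hypotheses}

We begin with examples showing that the hypotheses of Theorem~\ref{unique} leave little room for improvement.

Connectivity is needed. If $q\ge 4$, then $U_{2,4}$ has at least two projectively inequivalent representations over $GF(q)$. In a $2$-sum of $PG(2,q)$ and $U_{2,4}$ either of these may be combined with a given representation of the plane, so the $2$-sum is not uniquely representable.

The plane cannot be replaced by a line. Indeed $PG(1,q)$ has $(q-2)!$ projectively inequivalent representations, and for $q\ge 5$ this exceeds the number of automorphisms of $GF(q)$.

Nor can the plane be replaced by an arbitrary large part of it. Let $q=s^2$, where $s\ge 3$, and let $M$ be represented by the vectors
\[
(0,0,1),\quad (0,1,y),\quad (1,x,y)\qquad (x\in GF(s),\ y\in GF(q)).
\]
Then $M$ is a $3$-connected restriction of $PG(2,q)$ with more than $q^{3/2}$ points. Let $\varphi$ be a $GF(s)$-linear bijection of $GF(q)$ with $\varphi(1)=1$. Applying $\varphi$ to all third coordinates changes each $3\times 3$ determinant $d$ to $\varphi(d)$, so it gives another representation of $M$. Suppose that this is projectively equivalent to the image of the first under an automorphism $\sigma$. Considering the line through $(0,0,1)$, $(1,0,0)$ and $(1,0,1)$, we find that $\varphi=\sigma$. There are $q-s$ choices for $\varphi$ and only two of them are automorphisms. Hence $M$ is not uniquely representable.

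\section{Freedom above a projective plane}

The notion of freedom is due to Duke \cite{duke}. We take our definitions from \cite{gewh2} and need only the case of least freedom.

Two elements of a matroid are {\em clones} if the permutation that interchanges them and moves nothing else is an automorphism. An element $e$ of $M$ is {\em fixed} if $M$ has no extension by an element $e'$ such that $\{e,e'\}$ is an independent pair of clones; in the language of \cite{gewh2}, its freedom is at most one. It is {\em cofixed} if it is fixed in $M^*$.

An {\em embedded minor} of $M$ is a minor $M/C\ba D$ together with the choice of the disjoint sets $C$ and $D$. An embedded minor of an embedded minor is regarded as an embedded minor of $M$ in the obvious way. A representation of $M$ {\em induces} a representation of $M/C\ba D$, which is determined up to projective equivalence: project from the span of $C$ and discard $C\cup D$. Two representations of $M$ {\em agree} on an embedded minor if they induce projectively equivalent representations of it.

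The first lemma is well known. For finite fields it is the simplest instance of \cite[Lemma~3.9]{gewh2}.

\begin{lemma}
\label{fixed}
Let $e$ be an element of a matroid $M$, and consider two representations of $M$ over the same field.
\begin{itemize}
\item[(i)] If $e$ is fixed and they agree on $M\ba e$, then they are projectively equivalent.
\item[(ii)] If $e$ is cofixed and they agree on $M/e$, then they are projectively equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $e$ is fixed. Then $e$ is not a coloop, so we may assume that the two matrices differ only in the column labelled by $e$. Let $v$ and $v'$ be the two versions of this column. A set of the other columns spans $v$ exactly when it spans $v'$. Hence $v$ and $v'$ are clones in the matroid obtained by using both. As $e$ is fixed, they are linearly dependent. They are both zero or both nonzero, and (i) follows. Duality gives (ii).
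\end{proof}

In the next two lemmas, $M$ is a rank-$4$ matroid with no $U_{2,q+2}$-minor, and $y$ is an element such that $M/y\cong PG(2,q)$. We do not assume that $M$ is representable. Let $P=E(M)-\{y\}$. By a {\em line} we mean a line of $M/y$, and by a {\em section} we mean a rank-$3$ flat of $M$ that does not contain $y$.

Let $a$ and $b$ be distinct elements of $P$ and let $L$ be the line through them. The rank-$2$ matroid $M/\{a,b\}$ has at most $q+1$ points, so at most $q+1$ rank-$3$ flats of $M$ contain $a$ and $b$. One of these is $L\cup\{y\}$. Hence we have the following.
\begin{itemize}
\item[($*$)] At most $q$ sections contain both $a$ and $b$, and these sections cover $P-L$.
\end{itemize}
Since $|P-L|=q^2$, some section has at least $q+2$ elements.

\begin{lemma}
\label{spread}
Let $\Pi$ be a section with at least $q+2$ elements, and let $A$ be a subset of $P$ that properly contains $\Pi$. If $A$ contains every section that is spanned in $M$ by a subset of $A$, then $A=P$.
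\end{lemma}

\begin{proof}
Write $|\Pi|=q+d$, so that $d\ge 2$.

\begin{sublemma}
\label{rich}
If $u\in A-\Pi$ and $b\in P-A$, then the line through $u$ and $b$ contains at least $d$ elements of $\Pi$.
\end{sublemma}

\begin{proof}
Otherwise more than $q$ elements of $\Pi$ lie off this line. By ($*$), two of them, say $v$ and $v'$, lie in a common section $\Pi'$ with $u$ and $b$. The set $\{v,v'\}$ is independent and $u$ is not in the flat $\Pi$. Therefore $\{u,v,v'\}$ spans $\Pi'$. This gives the contradiction that $b\in A$.
\end{proof}

Assume that there is an element $b\in P-A$, and choose $u\in A-\Pi$. There are $q$ lines through $u$ that miss $b$. By \ref{rich}, they contain at most $q$ elements of $\Pi$ between them. As $u\notin\Pi$, one of these lines, say $L$, contains at most one element of $\Pi$. Since $d\ge 2$, a second application of \ref{rich} shows that $L\subseteq A$.

Now consider the $q+1$ lines through $b$. They meet $L$ in distinct elements, and at least $q$ of these elements are in $A-\Pi$. By \ref{rich}, the corresponding lines each contain at least $d$ elements of $\Pi$. The remaining line contains at least one element of $\Pi$, either by \ref{rich} or because it meets $L$ in such an element. As $b\notin\Pi$, we have counted no element twice. Thus $q+d\ge qd+1$, that is, $(q-1)(d-1)\le 0$. This contradicts the fact that $d\ge2$.
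\end{proof}

\begin{lemma}
\label{cofixed}
The element $y$ is cofixed in $M$.
\end{lemma}

\begin{proof}
Assume not. Then there is a matroid $M^+$ with an element $y'$ such that $M^+/y'=M$ and $\{y,y'\}$ is a coindependent pair of clones. As $y$ is not a loop, neither is $y'$, so $M^+$ has rank $5$. By coindependence $P$ spans $M^+$, and hence $P$ spans $M$.

We claim that every section $\Pi$ has rank $3$ in $M^+$. In $M^+$, the set $\Pi\cup\{y'\}$ has rank $4$ and the set $\Pi\cup\{y,y'\}$ has rank $5$. If $\Pi$ had rank $4$, then it would span $y'$. It would then also span the clone $y$ of $y'$, which is impossible. This proves the claim. Consequently, three elements that span a section in $M$ also span it in $M^+$.

Choose a section $\Pi$ with at least $q+2$ elements. Since $P$ spans $M$, there is an element $u\in P-\Pi$. Let
\[
A=P\cap\cl_{M^+}(\Pi\cup\{u\}).
\]
By the previous paragraph, $A$ satisfies the hypotheses of Lemma~\ref{spread}, so $A=P$. But $A$ has rank at most $4$ in $M^+$, while $P$ has rank $5$.
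\end{proof}

\section{Representations over an arbitrary field}

A matroid $N$ {\em stabilizes} a matroid $M$ over a field $\bF$ if any two $\bF$-representations of $M$ that agree on an embedded minor isomorphic to $N$ are projectively equivalent. The use of fixed and cofixed elements to recognise stabilizers goes back to Geelen, Oxley, Vertigan and Whittle \cite{govw}. The next theorem is a weak form of Whittle's Stabilizer Theorem \cite{whittle}; see also \cite{pvz}.

\begin{theorem}
\label{stabilizer}
Let $M$ and $N$ be $3$-connected $\bF$-representable matroids, where $N$ is a minor of $M$. If $N$ does not stabilize $M$ over $\bF$, then $M$ has a $3$-connected minor $M'$, not stabilized by $N$ over $\bF$, such that $N$ is isomorphic to $M'\ba x$, to $M'/y$, or to $M'/y\ba x$ for some elements $x$ and $y$.
\end{theorem}

Recall the normal form for a representation of a connected matroid \cite[Section~6.4]{oxley}. Fix a basis and a spanning tree of the associated fundamental graph. Then each projective equivalence class contains exactly one matrix in standard form for that basis whose entries on the tree are all $1$. The following consequence is standard.

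\begin{lemma}
\label{pair}
Let $\{a,b\}$ be a coindependent pair in a loopless matroid $M$ such that $M\ba\{a,b\}$ is connected. Then two representations of $M$ that agree on $M\ba a$ and on $M\ba b$ are projectively equivalent.
\end{lemma}

\begin{proof}
Choose a basis that avoids $a$ and $b$, and a spanning tree of the fundamental graph of $M\ba\{a,b\}$. Extend the tree by one edge at each of $a$ and $b$, and put both representations in normal form. The submatrices that represent $M\ba a$ are then in normal form, so they are equal. The same holds for $M\ba b$.
\end{proof}

\begin{theorem}
\label{anyfield}
Let $q$ be a prime power, and let $M$ be a $3$-connected matroid with a $PG(2,q)$-minor and no $U_{2,q+2}$-minor. Then $PG(2,q)$ stabilizes $M$ over every field over which $M$ is representable.
\end{theorem}

\begin{proof}
We first dispose of extensions of the plane.

\begin{sublemma}
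\label{extension}
If $M_0$ is a rank-$3$ minor of $M$ and $M_0\ba x\cong PG(2,q)$, then $x$ is a loop of $M_0$ or is parallel to another element.
\end{sublemma}

\begin{proof}
Suppose not. Any two lines of $M_0\ba x$ have an element in common, so at most one of them spans $x$. Hence $M_0/x$ has at least $q^2+1$ points, and $q^2+1\ge q+2$.
\end{proof}

Assume that the theorem fails. By Theorem~\ref{stabilizer}, we may assume that $M$ has two projectively inequivalent representations that agree on an embedded minor $N\cong PG(2,q)$, where $N$ is $M\ba x$, $M/y$ or $M/y\ba x$. The first case is impossible by \ref{extension}. The second is impossible by Lemmas~\ref{cofixed} and \ref{fixed}(ii).

Thus $N=M/y\ba x$. As $M$ is $3$-connected, $x$ is neither a loop nor a coloop of $M/y$. By \ref{extension}, it is parallel in $M/y$ to some element $e$. The two representations therefore agree on $M/y$, and so on each of the planes $M/y\ba x$ and $M/y\ba e$. Applying Lemmas~\ref{cofixed} and \ref{fixed}(ii) to $M\ba x$ and to $M\ba e$, we see that they agree on both of these matroids.

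The set $\{x,e,y\}$ is a triangle of $M$. Since $M$ is $3$-connected and has more than four elements, this triangle is coindependent. Hence $\{x,e\}$ is coindependent, and $y$ is neither a loop nor a coloop of $M\ba\{x,e\}$. Contracting $y$ from $M\ba\{x,e\}$ gives the connected matroid $N\ba e$, so $M\ba\{x,e\}$ is connected. Lemma~\ref{pair} now gives a contradiction.
\end{proof}

By the Fundamental Theorem of Projective Geometry, every representation of $PG(2,q)$ over a field $\bF$ is projectively equivalent to the image of the usual one under an embedding of $GF(q)$ in $\bF$.

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $M$ be as in the theorem and fix an embedded $PG(2,q)$-minor. Given two $GF(q)$-representations of $M$, we may apply an automorphism to one of them so that they agree on this minor. As $M$ has no $U_{2,q+2}$-minor, they are then projectively equivalent by Theorem~\ref{anyfield}.
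\end{proof}

Theorem~\ref{anyfield} also shows that nothing is gained by enlarging the field.

\begin{corollary}
Let $M$ be a $3$-connected matroid with a $PG(2,q)$-minor and no $U_{2,q+2}$-minor. Then every representation of $M$ over a field is projectively equivalent to one whose entries lie in a subfield of order $q$. In particular, if $M$ is representable at all, then it is $GF(q)$-representable.
\end{corollary}

\begin{proof}
Let $A$ be a representation of $M$ in normal form over a field $\bF$. The plane is represented over a subfield of order $q$, up to projective equivalence. The map $t\mapsto t^q$ embeds $\bF$ in itself and is the identity on this subfield. Applying it to the entries of $A$ gives a representation $A'$ of $M$ that is in normal form and agrees with $A$ on the plane. By Theorem~\ref{anyfield} we have $A'=A$, so every entry of $A$ satisfies $t^q=t$.
\end{proof}

\section{Projective geometries in excluded minors}

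Call an embedded minor {\em special} if it is isomorphic to one of
\[
U_{2,4},\quad U_{2,5},\quad U_{3,5},\quad U_{2,4}\oplus U_{1,2},\quad F_7,\quad F_7^*,
\]
or to a single-element series or parallel extension of $U_{2,4}$. Each of these matroids has at most seven elements and at most five embedded $U_{2,4}$-minors.

Baker and Lorscheid \cite{bl} associate with each matroid an algebraic object, its foundation, whose morphisms to a field $\bF$ correspond to the projective equivalence classes of $\bF$-representations. Baker, Lorscheid and Zhang \cite{blz} prove that the foundation is the colimit of the foundations of the special embedded minors; see also \cite{bjl}. We use their theorem in the following form.

\begin{theorem}
\label{local}
Let $M$ be a matroid and let $\bF$ be a field. Suppose that an $\bF$-representation $A_K$ is given for each special embedded minor $K$ of $M$. Suppose also that, whenever $U$ is an embedded $U_{2,4}$-minor of such a minor $K$, the representation of $U$ induced by $A_K$ is projectively equivalent to $A_U$. Then $M$ is $\bF$-representable.
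\end{theorem}

We shall need Theorem~\ref{anyfield} for minors that are not $3$-connected. As usual, $\lambda_M(Z)=r(Z)+r(E(M)-Z)-r(M)$. This function is submodular and does not increase when minors are taken.

\begin{lemma}
\label{twosum}
Let $M$ be a $GF(q)$-representable matroid with embedded minors $N\cong PG(2,q)$ and $U\cong U_{2,4}$. Suppose that no set $Z$ with $\lambda_M(Z)\le 1$ contains at least three elements of $U$ and at most one element of $N$. Then two $GF(q)$-representations of $M$ that agree on $N$ also agree on $U$.
\end{lemma}

\begin{proof}
We use induction on $|E(M)|$. If $M$ is $3$-connected, then Theorem~\ref{anyfield} applies. If $M$ is disconnected, then the hypothesis places $N$ and $U$ in the same component, and we pass to that component.

Otherwise $M$ has a $2$-separation $(Z,Z')$. As $N$ is $3$-connected, we may assume that $Z$ contains at most one of its elements. As $U$ is $3$-connected, the hypothesis implies that $Z$ contains at most one element of $U$. Write $M$ as a $2$-sum with basepoint $p$, and let $M'$ be the part with ground set $Z'\cup\{p\}$. A representation of $M$ gives one of $M'$, in which $p$ spans the intersection of the spans of $Z$ and $Z'$.

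Consider the effect on this configuration of removing elements of $Z$. If all of $Z$ is removed, then the effect is to delete $p$ or to contract $p$. If one element is left and is neither a loop nor a coloop, then it takes the place of $p$. Which of these occurs depends only on $M$ and on the elements deleted and contracted. Hence, after relabelling, $N$ and $U$ are embedded minors of $M'$ with the same induced representations as before. A set violating the hypothesis in $M'$ would give one in $M$ on replacing $p$, if present, by $Z$. The lemma follows by induction.
\end{proof}

\begin{theorem}
\label{assemble}
Let $M$ be a $3$-connected matroid with an embedded minor $N\cong PG(4,q)$. If $M\ba e$ and $M/e$ are $GF(q)$-representable for every $e\in E(N)$, then $M$ is $GF(q)$-representable.
\end{theorem}

\begin{proof}
All representations in this proof are over $GF(q)$. Fix a representation $A_0$ of $N$. Suppose that $M'$ is obtained from $M$ by removing one or two elements of $N$, and that $N'$ is obtained from $N$ by the same operations. A representation of $M'$ is {\em calibrated} if it induces the same representation of $N'$ as $A_0$ does, up to projective equivalence. Note that a calibrated representation remains calibrated when a second element of $N$ is removed.

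\begin{sublemma}
\label{exist}
For each $e\in E(N)$, both $M\ba e$ and $M/e$ have calibrated representations.
\end{sublemma}

\begin{proof}
The simplifications of $N\ba e$ and $N/e$ are $3$-connected and have $PG(2,q)$-minors. By Theorem~\ref{unique}, any representation of $M\ba e$ or $M/e$ becomes calibrated when a suitable automorphism is applied.
\end{proof}

We shall use calibrated representations to single out a representation of each embedded $U_{2,4}$-minor. Fix such a minor $U=M/C\ba D$. For a subset $R$ of $E(N)-E(U)$ with $|R|\le 2$, let
\[
M_R=M/(R\cap C)\ba(R\cap D)\quad\mbox{and}\quad N_R=N/(R\cap C)\ba(R\cap D).
\]
Both $U$ and $N_R$ are embedded minors of $M_R$. For $Z\subseteq E(M_R)$, write $\lambda_R(Z)$ for $\lambda_{M_R}(Z)$, and write $r_R(Z)$ for the rank of $Z\cap E(N_R)$ in $N_R$.

The simplification of $N_R$ is $PG(2,q)$, or $PG(3,q)$, or $PG(4,q)$ with at most two points deleted. In each case $N_R$ has a $PG(2,q)$-minor and is not the union of two hyperplanes. Thus one side of any partition of $E(N_R)$ is spanning, and we obtain the following.

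\begin{sublemma}
\label{round}
If $\lambda_R(Z)\le t$, then $r_R(Z)\le t$ or $r_R(E(M_R)-Z)\le t$.
\end{sublemma}

Say that $R$ is {\em good} for $U$ if there is no subset $Z$ of $E(M_R)$ such that
\[
\lambda_R(Z)\le 1,\qquad |Z\cap E(U)|\ge 3,\qquad r_R(Z)\le 1.
\]
The empty set is good because $M$ is $3$-connected.

\begin{sublemma}
\label{agree}
If $R$ is good and nonempty, then any two calibrated representations of $M_R$ agree on $U$.
\end{sublemma}

\begin{proof}
The representations agree on $N_R$, and so on an embedded $PG(2,q)$-minor $N_0$ of $N_R$. Suppose that $\lambda_R(Z)\le1$ and that $Z$ contains at most one element of $N_0$. Then $r_R(E(M_R)-Z)\ge 3$, so $r_R(Z)\le 1$ by \ref{round}. As $R$ is good, $Z$ contains at most two elements of $U$. Hence Lemma~\ref{twosum} applies.
\end{proof}

\begin{sublemma}
\label{grow}
If $R$ is good and $|R|\le 1$, then there is a flat $F$ of $N$ of rank at most $|R|+2$ such that $R\cup\{g\}$ is good for every $g\in E(N)-(E(U)\cup R\cup F)$.
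\end{sublemma}

\begin{proof}
Let $\cZ$ be the family of subsets $Z$ of $E(M_R)$ with
\[
\lambda_R(Z)\le 2,\qquad |Z\cap E(U)|\ge 3,\qquad r_R(Z)\le 2.
\]
If a set $Z$ shows that $R\cup\{g\}$ is not good, then $Z\cup\{g\}\in\cZ$. It therefore suffices to prove that $\cZ$ is closed under unions. For then the union $Z_0$ of all its members has $r_R(Z_0)\le2$, and we may take $F$ to be the closure in $N$ of $(Z_0\cap E(N))\cup R$.

Since $|R|\le1$, the matroid $N_R$ has at least $q^3+q^2+q+1$ points, so it is not the union of three sets of rank at most $2$. Take $Z,Z'\in\cZ$. Their intersection contains at least two elements of $U$. If it contains exactly two, then $\lambda_R(Z\cap Z')\ge 2$, because $U$ is a minor of $M_R$. Suppose that it contains more, and that $\lambda_R(Z\cap Z')\le1$. The complement of $Z\cap Z'$ has $r_R$-value greater than $2$, so \ref{round} gives $r_R(Z\cap Z')\le 1$. This is impossible as $R$ is good.

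Thus $\lambda_R(Z\cap Z')\ge2$ in either case, and $\lambda_R(Z\cup Z')\le 2$ by submodularity. The complement of $Z\cup Z'$ has $r_R$-value greater than $2$, so $r_R(Z\cup Z')\le 2$ by \ref{round}. Hence $Z\cup Z'\in\cZ$.
\end{proof}

\begin{sublemma}
\label{canonical}
If $\{e\}$ and $\{f\}$ are good, then a calibrated representation of $M_{\{e\}}$ and a calibrated representation of $M_{\{f\}}$ induce projectively equivalent representations of $U$.
\end{sublemma}

\begin{proof}
Apply \ref{grow} to $\emptyset$, to $\{e\}$ and to $\{f\}$. The three flats, together with $E(U)\cup\{e,f\}$, cover at most
\[
(q+1)+2(q^2+q+1)+6
\]
elements of $N$. This is less than $|E(N)|=q^4+q^3+q^2+q+1$. So there is an element $g$, distinct from $e$ and $f$, such that $\{g\}$, $\{e,g\}$ and $\{f,g\}$ are all good.

By \ref{exist}, we may choose a calibrated representation of $M_{\{g\}}$. This and the given representation of $M_{\{e\}}$ both induce calibrated representations of $M_{\{e,g\}}$. By \ref{agree}, they induce projectively equivalent representations of $U$. The same is true with $f$ in place of $e$.
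\end{proof}

Now let $K=M/C_K\ba D_K$ be a special embedded minor. Apply \ref{grow}, with $R=\emptyset$, to each embedded $U_{2,4}$-minor of $K$. As $5(q+1)+7<|E(N)|$, there is an element $e\in E(N)-E(K)$ such that $\{e\}$ is good for all of these minors. Take a calibrated representation of $M/e$ if $e\in C_K$, and of $M\ba e$ if $e\in D_K$. Let $A_K$ be the representation of $K$ that it induces.

If $U$ is an embedded $U_{2,4}$-minor of $K$, then \ref{canonical} shows that $A_K$ induces a representation of $U$ that is projectively equivalent to $A_U$. By Theorem~\ref{local}, $M$ is $GF(q)$-representable.
\end{proof}

Theorem~\ref{excluded} is now immediate. The class of $GF(q)$-representable matroids is closed under direct sums and $2$-sums, so its excluded minors are $3$-connected. All of their proper minors are $GF(q)$-representable. By Theorem~\ref{assemble}, an excluded minor with a $PG(4,q)$-minor would itself be $GF(q)$-representable, which is absurd.

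We have not determined whether $PG(4,q)$ can be replaced by $PG(3,q)$ or $PG(2,q)$ in Theorem~\ref{excluded}. Our proof needs a plane to survive the contraction of two points.

\end{document}
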